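\documentclass[10pt,a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\conda}{(*)}
\newcommand{\condb}{(**)}
\newcommand{\mcC}{\mathcal{C}}

\begin{document}

\setlength{\parskip}{3mm}

\title{A short proof of Reid's characterisation of (hereditarily) just infinite profinite groups that are not virtually pro-$p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Reid showed that the just infinite profinite groups that are not virtually pro-$p$, and the hereditarily just infinite groups among them, are exactly the limits of certain inverse systems of finite groups. We give a short proof of this result, including the control it provides over chief factors. The structure theory of just infinite groups used in earlier proofs is replaced by an open cover argument, and the required chief factors are found by a single extremal choice. Beyond the basic theory of finite and profinite groups, we assume only two classical facts about Schur multipliers.
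\end{abstract}

\begin{defn}
Groups are profinite throughout, and `subgroup' means closed subgroup; in particular, generation and commutator subgroups are taken in the topological sense. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $M(G)$ denotes the intersection of the maximal open normal subgroups of $G$. An infinite group is \emph{just infinite} if its non-trivial normal subgroups are all open, and \emph{hereditarily just infinite} if its open subgroups are all just infinite.
\end{defn}

Wilson \cite{Wil} constructed hereditarily just infinite groups that are not virtually pro-$p$ for any prime $p$, using a sufficient condition on an inverse system of finite groups. Reid \cite[Theorems 5 and 9]{Rei} then found conditions that are both sufficient and necessary. These two halves of his characterisation are Theorems \ref{thma} and \ref{thmb} below. A later treatment, which also covers virtually pro-$p$ groups, is given in \cite{ReiInv}, and Klopsch and Quick \cite{KQ} have obtained analogues for groups whose proper quotients are virtually nilpotent of bounded class.

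Most of the work lies in Theorem \ref{thmb}. The arguments in \cite{Rei} and \cite{ReiInv} both start from the generalised obliquity theorem \cite[Theorem A]{ReiStr}, whose pro-$p$ case is due to Barnea, Gavioli, Jaikin-Zapirain, Monti and Scoppola \cite{BGJMS}. To prove that theorem, one describes the groups $H$ with $M(H)=1$, applies a result of Wilson on finite subnormal subgroups to show that $M(H)$ is open for every open subgroup $H$ of a just infinite group, and then applies K\H{o}nig's lemma to a graph of normal subgroups. Chief factors with small centralisers are obtained afterwards by contradiction, from an analysis of the intersection of their centralisers and a separate lemma on finite groups.

We reverse the order of ideas. Critical pairs exist in every non-trivial profinite group, and they show that a normal subgroup is stable under small perturbations of a generator. Compactness then gives the obliquity statement we need, in the ordinary and hereditary cases at once (Lemma \ref{cover}), with none of the steps just listed. The chief factor is then specified directly: it is a highest one of the required type below the last term of a lower central series (Lemma \ref{highest}). The lemma on central products in \cite{Rei} also becomes unnecessary.

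Two standard observations about a just infinite group $G$ will be used freely. If $G$ is virtually pronilpotent, then it is virtually pro-$p$, because a non-trivial Sylow subgroup of an open normal pronilpotent subgroup is normal in $G$, hence open. If $G$ is not virtually pronilpotent, then $C_G(R)=1$ for every open normal subgroup $R$, because otherwise $R\cap C_G(R)$ would be open and abelian.

\begin{defn}
Let $B<A$ be normal subgroups of $G$. The quotient $A/B$ is a \emph{chief factor} of $G$ if it is a minimal normal subgroup of $G/B$. Following \cite{Rei}, we call $(A,B)$ a \emph{critical pair} in $G$ if every $K\unlhd G$ with $K<A$ satisfies $K\leq B$.
\end{defn}

The following properties are due to Reid (\cite[Lemmas 3.2 and 3.3]{ReiInv} and \cite[Lemma 4]{Rei}); we include the proofs.

\begin{lem}\label{crit}
Let $K$ be a normal subgroup of a profinite group $G$.
\begin{enumerate}[(i)] \itemsep0pt
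\item If $L$ is an open normal subgroup of $G$ and $K\not\leq L$, then $G$ has a critical pair $(A,A\cap L)$ with $A\leq K$.
\item If $(A,B)$ is critical in $G$ and $A\leq KB$, then $A\leq K$.
\item If $(A,B)$ is critical in $G$ and $K$ does not centralise $A/B$, then $A\leq K$ and $K$ is not nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider the normal subgroups of $G$ that lie in $K$ and meet the compact set $G\setminus L$. This family is closed under intersections of chains, so it has a minimal member $A$ by Zorn's lemma. Minimality says that $(A,A\cap L)$ is critical.

(ii) The modular law gives $A=(K\cap A)B$. Thus $K\cap A\not\leq B$, so $K\cap A=A$.

(iii) The normal subgroup $[A,K]$ lies in $A$ but not in $B$, so it equals $A$. Hence $A$ lies in every term of the lower central series of $K$.
\end{proof}

\begin{defn}
A \emph{marked system} consists of finite groups $G_n$, surjective homomorphisms $\rho_n:G_{n+1}\to G_n$ and normal subgroups $A_n\unlhd G_n$, for $n\geq0$. We put $P_n=\rho_n(A_{n+1})$ and $B_{n+1}=\ker\rho_n$. For uniformity we also specify a normal subgroup $B_0$ of $G_0$.
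\end{defn}

We begin with the easier half. The proof follows \cite{Rei}, except that an appeal to \cite[2.1]{Wil} is replaced by the familiar device of intersecting conjugates (compare \cite[Lemma 5]{ReiSub}).

\begin{thm}[Reid]\label{thma}
Let $G$ be the limit of a marked system in which, for all sufficiently large $n$, the pair $(A_n,B_n)$ is critical in $G_n$ and $P_nC_{G_n}(P_n)\leq B_n$. Then $G$ is just infinite and is not virtually pronilpotent. It is hereditarily just infinite if the system also has the following property:

$\conda$ There are infinitely many $n$ for which $G_n$ has no non-normal subgroup whose distinct conjugates centralise one another and whose normal closure contains $A_n$.
\end{thm}

\begin{proof}
For large $n$ we have $B_n\geq P_n\cong A_{n+1}/B_{n+1}\neq1$, so $G$ is infinite. Let $1\neq T\unlhd G$, and let $T_n$ be the image of $T$ in $G_n$. For large $n$ we have $T_{n-1}\neq1$, that is, $T_n\not\leq B_n$. Then $T_n$ does not centralise $P_n$, so $T_{n+1}$ does not centralise $A_{n+1}/B_{n+1}$. By Lemma \ref{crit}(iii), $T_{n+1}$ is not nilpotent and $T_{n+1}\geq A_{n+1}\geq\ker\rho_n$. Thus $T$ is not pronilpotent, and $|G_n:T_n|$ is eventually constant, so $T$ is open. This proves the first assertion.

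Now suppose that some open subgroup $H$ of $G$ has a non-trivial normal subgroup $K$ of infinite index. Let $R$ be the core of $H$ in $G$. Then $K\cap R\geq[K,R]\neq1$. The $G$-conjugates of $K\cap R$ are normal in $R$ and finite in number; let $U$ be minimal among their non-trivial intersections. If $U^g\neq U$, then $[U,U^g]\leq U\cap U^g=1$ by minimality. Since $U$ is non-trivial and of infinite index, it is not normal in $G$, so its image in $G_n$ is non-normal for all large $n$. By the previous paragraph, the normal closure of this image contains $A_n$ for all large $n$. Hence $\conda$ fails.
\end{proof}

In the converse direction one can prescribe which simple groups occur in $A_n/B_n$, subject to the following hypothesis from \cite{Rei}.

\begin{defn}
Let $\mcC$ be a class of finite simple groups, abelian or not. A group has \emph{type $\mcC$} if it is a non-trivial finite direct power of a member of $\mcC$. The hypothesis on $G$ and $\mcC$ is:

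$\condb$ The number of composition factors in $\mcC$, counted with multiplicity, is unbounded over the finite images of $G$. Moreover, whenever the cyclic group of prime order $p$ belongs to $\mcC$, so does each non-abelian finite simple group whose Schur multiplier has order divisible by $p$.
\end{defn}

\begin{defn}
A finite group is \emph{centrally decomposable} if it is generated by a family of proper subgroups $X_i$ with $[X_i,X_j]=1$ for $i\neq j$.
\end{defn}

\begin{thm}[Reid]\label{thmb}
Suppose that $G$ is just infinite and not virtually pro-$p$ for any prime $p$, and that $G$ and $\mcC$ satisfy $\condb$. Then $G$ is the limit of a marked system such that, for all $n$:
\begin{enumerate}[(i)] \itemsep0pt
\item $(A_n,B_n)$ is critical in $G_n$ and is the image of a critical pair in $G$, and $A_n/B_n$ has type $\mcC$;
\item $P_nC_{G_n}(P_n)\leq B_n$.
\end{enumerate}
When $G$ is hereditarily just infinite, the system can be chosen so that also, for all $n$:
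\begin{enumerate}[(i)] \itemsep0pt
\setcounter{enumi}{2}
\item each subgroup of $G_n$ normalised by $A_n$ contains $P_nC_{G_n}(P_n)$ or lies in $M(A_n)$;
\item no subgroup of $G_n$ containing $A_n$ is centrally decomposable.
\end{enumerate}
\end{thm}

The class of all finite simple groups satisfies $\condb$ for every infinite $G$, and (iv) implies $\conda$. Theorems \ref{thma} and \ref{thmb} therefore characterise both the just infinite and the hereditarily just infinite groups that are not virtually pro-$p$.

The proof takes two lemmas. The conclusion of the first is a form of the obliquity theorem of \cite{ReiStr}; the point here is its proof.

\begin{lem}\label{cover}
Let $R$ be an open normal subgroup of a profinite group $G$, such that $R$ is just infinite and $C_G(R)=1$. Then each open subgroup $H$ of $G$ contains an open normal subgroup $D(R,H)$ of $G$ with this property: every subgroup of $G$ normalised by $R$ lies in $H$ or contains $D(R,H)$.
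\end{lem}

\begin{proof}
For $x\in G$, the subgroup $[x,R]=\langle[x,r]\mid r\in R\rangle$ is normal in $R$, since $[x,r]^s=[x,s]^{-1}[x,rs]$. Let $x\notin H$. Then $[x,R]\neq1$, so Lemma \ref{crit}(i) gives a critical pair $(A_x,B_x)$ in $R$ with $A_x\leq[x,R]$ and $B_x$ open in $A_x$. As $R$ is just infinite, $A_x$ and $B_x$ are open in $G$.

If $y=xb$ with $b\in B_x$, then $[y,r]=[x,r]^b[b,r]$ is congruent to $[x,r]$ modulo $B_x$ for all $r\in R$. Hence $[y,R]B_x=[x,R]B_x\geq A_x$, and Lemma \ref{crit}(ii) shows that
\[
[y,R]\geq A_x\quad\text{for all }y\in xB_x.
\]
The compact set $G\setminus H$ is covered by finitely many of the open sets $xB_x$. Let $D(R,H)$ be an open normal subgroup of $G$ contained in $H$ and in the finitely many corresponding subgroups $A_x$. A subgroup that is normalised by $R$ and contains some $y\notin H$ contains $[y,R]$, and so contains $D(R,H)$.
\end{proof}

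For the second lemma we recall two results of Schur (see \cite{Kar}), valid for any finite perfect group $Q$. If $Q\cong X/Z$ with $X$ finite and perfect and $Z$ central in $X$, then $Z$ is a quotient of the Schur multiplier of $Q$. The Schur multiplier of a direct power $Q^k$ is the $k$-th direct power of that of $Q$. They enter in a splitting step that is adapted from the proof of \cite[Lemma 13]{Rei}.

\begin{lem}\label{highest}
Let $G$ and $\mcC$ be as in Theorem \ref{thmb}, and let $F$ be an open normal subgroup of $G$. Then $G$ has a critical pair $(A,B)$ such that $A\leq F$ and $A/B$ has type $\mcC$, but $F$ does not centralise $A/B$.
\end{lem}

\begin{proof}
As $F$ is not pronilpotent, the intersection $N$ of its lower central series is a non-trivial normal subgroup of $G$. So $N$ is open, the series reaches $N$ after finitely many steps, and $[N,F]=N$. By $\condb$, some finite image $G/V$ has more composition factors in $\mcC$ than $G/N$ has, and we may take $V\leq N$. A chief series of $G/V$ through $N/V$ then provides a chief factor $K/L$ of $G$ of type $\mcC$ with $K\leq N$. Among all such chief factors of $G$, choose one with $|N:K|$ least.

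Suppose that $F$ centralises $K/L$. Since $K\leq F$, the group $Z=K/L$ is an elementary abelian $p$-group for some prime $p$, and $\mcC$ contains the cyclic group of order $p$. Since $[N,F]=N$, we have $K<N$, so there is a chief factor $J/K$ of $G$ with $J\leq N$. By the choice of $K$, we have $J/K\cong S^k$ for a simple group $S\notin\mcC$. The subgroup $Z$ is central in $E=J/L$, and we claim that it has a characteristic complement $Y/L$ in $E$. If $S$ has prime order $q$, then $q\neq p$ and $E$ is nilpotent; take its Sylow $q$-subgroup. If $S$ is non-abelian, take $[E,E]$. Indeed $E=Z[E,E]$, so $[E,E]$ is a perfect central extension of $S^k$; the $p$-group $Z\cap[E,E]$ is therefore trivial, because the Schur multiplier of $S^k$ has order prime to $p$ by $\condb$. In both cases $Y\unlhd G$ and $J/Y$ is $G$-isomorphic to $K/L$. Thus $J/Y$ is a chief factor of type $\mcC$ with $K<J\leq N$, contrary to the choice of $K$.

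So $F$ does not centralise $K/L$. Lemma \ref{crit}(i) gives a critical pair $(A,B)$ with $A\leq K$ and $B=A\cap L$. Then $AL=K$, so $A/B$ is $G$-isomorphic to $K/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Given an open subgroup $H$ of $G$, apply Lemma \ref{highest} with $F=D(G,H)$. The normal subgroup $C_G(A/B)$ does not contain $D(G,H)$, so it lies in $H$. (The same deduction is made for non-abelian sections in \cite[Section 4]{ReiStr}.) We thus have a critical pair $(A,B)$ of open subgroups of $G$ such that
\begin{equation}\label{small}
A/B\text{ has type }\mcC\quad\text{and}\quad AC_G(A/B)\leq H.
\end{equation}

If $G$ is hereditarily just infinite, then Lemma \ref{cover} applies to every open normal subgroup $R$ of $G$. In this case $M(R)$ is open: if $W$ is one maximal open normal subgroup of $R$, then no other lies in $W$, so all of them contain $D(R,W)$.

Put $H_0=G$. Given $H_n$, choose a critical pair $(R_n,S_n)$ satisfying \eqref{small} for $H=H_n$, and put
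\[
H_{n+1}=\begin{cases}
S_n\cap D(R_n,M(R_n))&\text{if $G$ is hereditarily just infinite,}\\
S_n&\text{otherwise.}
\end{cases}
\]
Then $S_{n+1}<R_{n+1}\leq S_n$, so the normal subgroup $\bigcap_nS_n$ has infinite index and is trivial. Hence $G$ is the limit of the groups $G_n=G/S_{n+1}$ under the quotient maps. As in \cite{Rei}, we mark this system with $A_n=R_n/S_{n+1}$ and $B_0=S_0/S_1$. For all $n$ we then have $B_n=S_n/S_{n+1}$ and $P_n=R_{n+1}/S_{n+1}$. This gives (i), and \eqref{small} gives
\[
P_nC_{G_n}(P_n)\leq H_{n+1}/S_{n+1}\leq B_n,
\]
which proves (ii).

Now let $G$ be hereditarily just infinite. If $A_n$ normalises $T/S_{n+1}$, then $R_n$ normalises $T$, so $T\geq H_{n+1}$ or $T\leq M(R_n)$ by Lemma \ref{cover}. In the first case $T/S_{n+1}$ contains $P_nC_{G_n}(P_n)$, and in the second it lies in $M(A_n)$. This proves (iii).

Finally, let $A_n\leq X\leq G_n$, and suppose that $X$ is generated by subgroups $X_i$ that centralise one another. Each $X_i$ is normal in $X$, so is normalised by $A_n$. They cannot all lie in $M(A_n)<A_n$, so by (iii) some $X_j$ contains $P_nC_{G_n}(P_n)$. Every other $X_i$ then centralises $P_n$, and so lies in $X_j$. Hence $X_j=X$, which proves (iv).
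\end{proof}

\end{document}
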